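\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\Bound}{\mathbb{B}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
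\newcommand{\cC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Shift equivalence and Cuntz--Pimsner algebras]{Shift equivalence does not imply Morita equivalence of Cuntz--Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct full, regular correspondences over a separable \(\Cst\)-algebra of type~I that are shift equivalent with lag~\(2\) and whose Cuntz--Pimsner algebras are not Morita equivalent. This settles the question left open by the corrigendum to a theorem of Kakariadis and Katsoulis. The obstruction comes from a representation of the component group of a unitary group by unitriangular integer matrices.
\end{abstract}
\maketitle

\section{Introduction}

A \(\Cst\)-algebra may have many presentations as a Cuntz--Pimsner algebra, see \cite{Pimsner,Katsura}. So it is a basic problem to decide from two correspondences \(\cE\colon A_1\leadsto A_1\) and \(\cF\colon A_2\leadsto A_2\) whether \(\CP_\cE\) and \(\CP_\cF\) are Morita equivalent. We study this for correspondences that are full and \emph{regular}, that is, the left action is injective and by compact operators.

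The usual way to compare \(\CP_\cE\) and \(\CP_\cF\) is through a proper correspondence \(\cR\colon A_1\leadsto A_2\) with an isomorphism \(\cE\otimes\cR\cong\cR\otimes\cF\). Meyer and Sehnem~\cite{MS} take such pairs as the arrows of a bicategory, and they show that the Cuntz--Pimsner algebra construction is a homomorphism on it. The chosen isomorphism is part of the arrow. This article asks what is lost when we only know that suitable isomorphisms exist.

The precise question concerns the analogue of Williams' shift equivalence of matrices~\cite{Williams}. The correspondences \(\cE\) and \(\cF\) are \emph{shift equivalent with lag \(m\ge1\)} if there are correspondences \(\cR\colon A_1\leadsto A_2\) and \(\cS\colon A_2\leadsto A_1\) with
\begin{equation}
\label{eq:SE}
\begin{aligned}
\cR\otimes\cS&\cong\cE^{\otimes m},&\qquad \cE\otimes\cR&\cong\cR\otimes\cF,\\
\cS\otimes\cR&\cong\cF^{\otimes m},&\qquad \cS\otimes\cE&\cong\cF\otimes\cS.
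\end{aligned}
\end{equation}
Does this imply that \(\CP_\cE\) and \(\CP_\cF\) are Morita equivalent?

Muhly, Pask and Tomforde~\cite{MPT} proved this for lag~\(1\). Kakariadis and Katsoulis~\cite{KK} stated it as a theorem for all lags. Carlsen, Dor-On and Eilers~\cite{CDE} refuted the proof, see also~\cite{KKcorr}, and recovered the conclusion when the four isomorphisms in~\eqref{eq:SE} are compatible with each other. For later work on such equivalence relations, see \cite{BDRlens,LE}. As far as we know, the statement itself has remained open.

Graphs gave evidence in its favour. For primitive matrices, shift equivalence implies gauge-equivariant stable isomorphism of the Cuntz--Krieger algebras by a theorem of Bratteli and Kishimoto~\cite{BK}. For all finite essential matrices, it implies gauge-equivariant homotopy equivalence of the stabilisations. Bilich, Dor-On and Ruiz~\cite{BDRhomotopy} prove this using the homomorphism of~\cite{MS}. Bilich and Dor-On~\cite{BD} have recently disproved the analogue for graded Morita equivalence of Leavitt path algebras. That analogue already fails for primitive matrices, so their obstruction does not survive the \(\Cst\)-completion.

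We show that the answer is negative. There are full, regular correspondences over a separable \(\Cst\)-algebra of type~I that are shift equivalent with lag~\(2\) and whose Cuntz--Pimsner algebras are not Morita equivalent, even if we ignore the gauge actions. These Cuntz--Pimsner algebras are of type~I as well. In fact, one shift equivalence class produces continuum many Morita equivalence classes (Theorem~\ref{the:main}). The lag is the smallest possible by~\cite{MPT}. We also give a unital example where the stabilised Cuntz--Pimsner algebras are not equivariantly homotopy equivalent (Theorem~\ref{the:equivariant}). So the theorem of~\cite{BDRhomotopy} does not extend from graphs to general correspondences either.

The unital example is easy to describe. Take a \(\Cst\)-algebra generated by unitaries \(w_0,w_1,\dotsc\) such that \(w_k\) and \(w_l\) commute for \(|k-l|\ge2\) and such that \(w_k\mapsto w_{k+1}\) defines an injective endomorphism. Let \(A\) be its commutator ideal with the unit adjoined, let \(\varphi\) be the restriction of the shift to~\(A\), and let \(\psi\defeq\Ad(w_0)\circ\varphi\). A short computation shows that the correspondences associated to \(\varphi\) and \(\psi\) are shift equivalent. To tell them apart, we let \(w_k\) act by a variable element of \(\SU(2)\) on a plane in Hilbert space, with variable angles between neighbouring planes. We prove that sending \(w_k\) to the elementary matrix \(1+e_{k,k+1}\) extends to a homotopy invariant homomorphism on the whole unitary group. The obstruction is then the trace of a finite integer matrix.

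The rotation that separates two neighbouring planes is the one in Bott's computation of Samelson products~\cite{Bott}. The construction of our homomorphism is modelled on Dwyer's description of Massey products through unitriangular groups~\cite{Dwyer}, applied to Euler classes. Euler classes have served as obstructions for \(\Cst\)-algebras since Villadsen's work~\cite{Villadsen}. The example was also guided by the theorem of Freyd and Heller~\cite{FH} that a group endomorphism which is idempotent up to conjugation need not split. We do not need results from these four articles.

Section~\ref{sec:prelim} describes the Cuntz--Pimsner algebras of endomorphisms as crossed products and mapping tori. Section~\ref{sec:example} constructs the shift equivalence. The homomorphism to the unitriangular group is built in Section~\ref{sec:rep}, and Section~\ref{sec:obstruction} uses it to prove the main results. The facts about singular chains that we need are collected in the appendix.

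\section{Preliminaries}
\label{sec:prelim}

This section reduces our problem to one about automorphisms. All correspondences have nondegenerate left actions. For a regular correspondence \(\cE\colon A\leadsto A\), the algebra \(\CP_\cE\) is universal for representations that are covariant on all of~\(A\).

\subsection{Shift equivalence}

We only need the following special shift equivalences.

\begin{lem}
\label{lem:lag_two}
Let \(\cE,\cF\colon A\leadsto A\) satisfy \(\cE\otimes\cF\cong\cE\otimes\cE\) and \(\cF\otimes\cE\cong\cF\otimes\cF\). Then \(\cE\) and \(\cF\) are shift equivalent with lag~\(2\).
\end{lem}

\begin{proof}
Take \(\cR=\cE\) and \(\cS=\cF\). The first assumption gives both isomorphisms in the first line of~\eqref{eq:SE}, and the second gives those in the second line.
\end{proof}

\subsection{Correspondences from endomorphisms}

Let \(\varphi\colon A\to A\) be an injective, nondegenerate \(^*\)-homomorphism. Let \(\cE_\varphi\) be the Hilbert \(A\)-module~\(A\) with the left action through~\(\varphi\). This correspondence is full and regular. If \(\psi\) is another such endomorphism and \(u\) is a unitary multiplier of~\(A\), then the maps \(a\otimes b\mapsto\psi(a)b\) and \(a\mapsto ua\) give isomorphisms
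\begin{equation}
\label{eq:composition}
\cE_\varphi\otimes\cE_\psi\cong\cE_{\psi\varphi},\qquad
\cE_\varphi\cong\cE_{\Ad(u)\varphi}.
\end{equation}
The next lemma is well known, compare~\cite{Pimsner}.

\begin{lem}
\label{lem:crossed_product}
Let \(\gamma\) be an automorphism of a \(\Cst\)-algebra~\(B\). Let \(A\subseteq B\) be a \(\Cst\)-subalgebra such that \(\gamma\) restricts to a nondegenerate endomorphism \(\varphi\) of~\(A\) and \(\bigcup_{n\ge0}\gamma^{-n}(A)\) is dense in~\(B\). Then \(\CP_{\cE_\varphi}\cong B\rtimes_\gamma\ZZ\). The gauge action fixes~\(B\), and the canonical unitary multiplier \(U_\gamma\) with \(U_\gamma bU_\gamma^*=\gamma(b)\) has degree~\(-1\).
\end{lem}

\begin{proof}
Let \(U=U_\gamma\) and \(t(\xi)\defeq U^*\xi\) for \(\xi\in A\). Then \(a\,t(\xi)=t(\varphi(a)\xi)\), \(t(\xi)^*t(\eta)=\xi^*\eta\) and \(t(\xi)t(\eta)^*=\gamma^{-1}(\xi\eta^*)\). So \(t\) and the inclusion of~\(A\) form a covariant representation. The resulting map \(\CP_{\cE_\varphi}\to B\rtimes_\gamma\ZZ\) is equivariant and injective on~\(A\). Hence it is injective by the gauge-invariant uniqueness theorem \cite[Theorem~6.4]{Katsura}. Its image contains \(U^{*n}A\) for all \(n\ge0\) because \(\varphi\) is nondegenerate. So it contains \(U^{*n}AU^n=\gamma^{-n}(A)\) and hence~\(B\). Nondegeneracy also implies \(AB=B\). Thus the image contains \(U^*B\), and the map is surjective.
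\end{proof}

\subsection{Mapping tori}

For \(d\in\NN\), let \(X_d\defeq\RR\times[0,1]^d\), and let \(\lambda\) be the automorphism of \(C_0(X_d)\) given by \((\lambda f)(t,z)=f(t-1,z)\). The case \(d=0\) suffices for a single counterexample. For an automorphism \(\gamma\) of~\(B\), let
\[
M^d_\gamma\defeq\{f\in C_b(X_d,B): f(t+1,z)=\gamma(f(t,z))\text{ for all }(t,z)\in X_d\}.
\]

\begin{lem}
\label{lem:torus}
In the situation of Lemma~\textup{\ref{lem:crossed_product}}, the Cuntz--Pimsner algebra of the correspondence \(\cE_{\varphi\otimes\lambda}\) over \(A\otimes C_0(X_d)\) is Morita equivalent to \(M^d_\gamma\).
\end{lem}

\begin{proof}
It is \((B\otimes C_0(X_d))\rtimes_{\gamma\otimes\lambda}\ZZ\) by Lemma~\ref{lem:crossed_product}. The crossed product for a diagonal action over a free and proper space is Morita equivalent to the induced algebra \cite[Theorem~2.2]{RW}. Here the induced algebra is \(M^d_\gamma\).
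\end{proof}

\subsection{The component group}

For a unital \(\Cst\)-algebra~\(B\), let \(G(B)\defeq U(B)/U_0(B)\) be the group of connected components of the unitary group of~\(B\). We do not pass to matrices over~\(B\), so this group need not be abelian. A unital \(^*\)-homomorphism \(f\) induces a group homomorphism~\(f_*\), which only depends on the homotopy class of~\(f\). The inner automorphisms of \(G(B)\) are the maps \(\Ad(h)_*\) for \(h\in U(B)\).

\begin{defn}
An automorphism \(\theta\) of a group \(G\) is \emph{asymptotically abelian} if, for all \(g,h\in G\), the elements \(\theta^n(g)\) and \(h\) commute for all but finitely many \(n\in\ZZ\).
\end{defn}

This property passes to the inverse of~\(\theta\) and to its conjugates by automorphisms of~\(G\).

\section{A shift equivalence from a chain of unitaries}
\label{sec:example}

We now construct our basic example and prove two lemmas that will control Morita equivalences.

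Let \(H\) be a Hilbert space with an orthonormal basis \((x_k,y_k)_{k\in\ZZ}\). Let
\[
\Omega\defeq\bigl(\SU(2)\times[0,\pi/2]\bigr)^\ZZ,
\]
with points \(\omega=(t_k,a_k)_{k\in\ZZ}\). Let \(V_k(\omega)\subseteq H\) be the plane with the orthonormal basis
\[
x_k,\qquad \cos(a_k)y_k+\sin(a_k)x_{k+1}.
\]
Let \(w_k(\omega)\) be the unitary on~\(H\) that acts on \(V_k(\omega)\) by the matrix \(t_k\) in this basis and that is the identity on \(V_k(\omega)^\perp\). This defines unitaries
\[
w_k\in\CC\cdot1+C(\Omega,\Comp(H)).
\]
Let \(D\) be the \(\Cst\)-algebra they generate. It is separable, and it is of type~I because this property passes to \(\Cst\)-subalgebras.

If \(|k-l|\ge2\), then \(V_k(\omega)\perp V_l(\omega)\), so that \(w_k\) and \(w_l\) commute. Shifting the indices in both \(\Omega\) and \(H\) gives an automorphism \(\alpha\) of~\(D\) with \(\alpha(w_k)=w_{k+1}\). The scalar part defines a character \(\varepsilon\colon D\to\CC\) with \(\varepsilon(w_k)=1\) for all~\(k\). Substituting \(t_k=1\) for all \(k\ge n\) gives an endomorphism \(r_n\) of~\(D\) with
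\[
r_n(w_k)=w_k\quad\text{for }k<n,\qquad r_n(w_k)=1\quad\text{for }k\ge n.
\]

\begin{defn}
For \(-\infty\le m<n\le\infty\), let \(D_{m,n}\subseteq D\) be generated by \(w_k\) for \(m\le k<n\). Let \(J_{m,n}\) be the closed ideal of \(D_{m,n}\) generated by all commutators, and let \(B_{m,n}\defeq\CC\cdot1+J_{m,n}\). Let
\[
J\defeq J_{-\infty,\infty},\qquad B\defeq B_{-\infty,\infty},\qquad A\defeq B_{0,\infty}.
\]
Both \(\alpha\) and \(\beta\defeq\Ad(w_0)\circ\alpha\) restrict to automorphisms of~\(B\), which we denote by the same letters. They restrict further to unital endomorphisms \(\varphi\defeq\alpha|_A\) and \(\psi\defeq\beta|_A\) of~\(A\).
\end{defn}

We keep this notation for the rest of the article. The subalgebras \(B_{m,n}\) with finite \(m,n\) are directed, and their union is dense in~\(B\).

\begin{prop}
\label{pro:SE}
There are isomorphisms \(\cE_\varphi\otimes\cE_\psi\cong\cE_\varphi\otimes\cE_\varphi\) and \(\cE_\psi\otimes\cE_\varphi\cong\cE_\psi\otimes\cE_\psi\). So \(\cE_\varphi\) and \(\cE_\psi\) are shift equivalent with lag~\(2\). The inclusion \(A\subseteq B\) satisfies the assumptions of Lemma~\textup{\ref{lem:crossed_product}} for both \(\alpha\) and~\(\beta\). So
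\[
\CP_{\cE_\varphi}\cong B\rtimes_\alpha\ZZ,\qquad \CP_{\cE_\psi}\cong B\rtimes_\beta\ZZ.
\]
\end{prop}

\begin{proof}
The unitary \(w_0\) commutes with \(\varphi^2(A)\subseteq D_{2,\infty}\). The unitary \(u\defeq w_0w_1w_0^*w_1^*\) belongs to \(1+J_{0,\infty}\subseteq A\). We compute
\begin{equation}
\label{eq:relations}
\begin{aligned}
\psi\varphi&=\Ad(w_0)\varphi^2=\varphi^2,\\
\psi^2&=\Ad(w_0w_1)\varphi^2=\Ad(uw_1w_0)\varphi^2=\Ad(uw_1)\varphi^2=\Ad(u)\varphi\psi.
\end{aligned}
\end{equation}
Now use~\eqref{eq:composition} and Lemma~\ref{lem:lag_two}.

For \(n\ge0\), the subalgebra \(B_{-n,\infty}\) is normalised by \(w_0\in D_{-n,\infty}\). An induction gives \(\beta^{-n}(A)=\alpha^{-n}(A)=B_{-n,\infty}\). The union of these subalgebras is dense in~\(B\).
\end{proof}

\begin{lem}
\label{lem:centre}
The centre of~\(B\) is \(\CC\cdot1\).
\end{lem}

\begin{proof}
It suffices to show that a self-adjoint central element \(b\) of~\(J\) vanishes. Let \((e_i)\) be an approximate unit for~\(J\). If \(d\in D\), then \(bd=\lim b(e_id)=\lim(e_id)b=db\). So \(b\) is central in~\(D\).

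Let \(\omega\in\Omega\) be such that no \(t_k\) is diagonal and \(0<a_k<\pi/2\) for all~\(k\). These points are dense in~\(\Omega\). Let \(F\) be an eigenspace of the compact operator \(b(\omega)\) for a non-zero eigenvalue. It is finite-dimensional and invariant under each \(w_k(\omega)\). Since \(1\) is not an eigenvalue of~\(t_k\), the projection \(P_k\) onto \(V_k(\omega)\) is a spectral projection of \(w_k(\omega)\). So \(P_kF\subseteq F\). The projections \(P_k\) converge strongly to~\(0\) for \(k\to\infty\). Hence \(P_kF=0\) for all large~\(k\).

Assume \(P_{k+1}F=0\). Then \(P_kF\subseteq F\) is orthogonal to \(x_{k+1}\). This implies \(P_kF\subseteq\CC x_k\) because \(\sin(a_k)\neq0\). The subspace \(P_kF\) is invariant under \(w_k(\omega)\), whereas \(\CC x_k\) is not. So \(P_kF=0\). By downward induction, \(F\) is orthogonal to all \(V_k(\omega)\). These planes span a dense subspace because \(\cos(a_k)\neq0\). So \(F=0\), and \(b(\omega)=0\) follows.
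\end{proof}

We write \(\sim\) for Murray--von Neumann equivalence. A homomorphism and its amplifications are denoted by the same letter.

\begin{lem}
\label{lem:projections}
Let \(\gamma\in\{\alpha,\beta\}\) and let \(p\in B\otimes\Comp\) be a projection with \(p\sim\gamma(p)\). Then \(p\sim1\otimes e\) for a projection \(e\in\Comp\).
\end{lem}

\begin{proof}
Replacing \(p\) by an equivalent projection, we may assume \(p\in B_{m,n}\otimes\Comp\) for finite \(m<n\). We have \(p\sim\gamma^{n-m}(p)\) in \(B\otimes\Comp\), and \(\gamma^{n-m}=\Ad(w)\alpha^{n-m}\) for a unitary \(w\in D\). The endomorphism \(r_n\) maps \(B\) into~\(B\) and fixes~\(p\). It maps \(\alpha^{n-m}(p)\in D_{n,\infty}\otimes\Comp\) to \(1\otimes\varepsilon(p)\), which commutes with \(r_n(w)\otimes1\). So applying \(r_n\) gives \(p\sim1\otimes\varepsilon(p)\).
\end{proof}

\section{The homomorphism to the unitriangular group}
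\label{sec:rep}

Let \(\UT\) be the group of upper triangular integer matrices indexed by~\(\ZZ\) with all diagonal entries~\(1\) and with only finitely many other non-zero entries. It acts on the \(\QQ\)-vector space with basis \((e_i)_{i\in\ZZ}\). Let \(e_{i,j}\) be the matrix units and let \(\Sigma\) be the shift, \(\Sigma e_i=e_{i+1}\). This section is devoted to the following theorem.

\begin{thm}
\label{the:rep}
There is a group homomorphism \(\rho\colon U(D)\to\UT\) that is constant on connected components and has the following properties:
\begin{enumerate}
\item \label{rep1}\(\rho(w_k)=1+e_{k,k+1}\) for all \(k\in\ZZ\);
\item \label{rep2}\(\rho(\alpha(W))=\Sigma\rho(W)\Sigma^{-1}\) for all \(W\in U(D)\);
\item \label{rep3}\(\rho(h)_{k,k+1}=0\) for all \(h\in U(B)\) and \(k\in\ZZ\).
\end{enumerate}
\end{thm}

Let \(\Gamma\defeq\{W\in U(D):\varepsilon(W)=1\}\). The map \(W\mapsto\varepsilon(W)^{-1}W\) is a continuous homomorphism from \(U(D)\) onto~\(\Gamma\). It fixes~\(\Gamma\), commutes with~\(\alpha\), and preserves \(U(B)\). So it suffices to define \(\rho\) on~\(\Gamma\). We are going to let \(\Gamma\) act on a differential graded ring whose homology in degree~\(0\) is the ring of upper triangular integer matrices.

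\subsection{A differential graded ring}

Let \(i<j\). Let \(H_{ij}\subseteq H\) be spanned by \(x_k,y_k\) for \(i\le k<j\). Let
\[
\Omega_{ij}\defeq\SU(2)^{j-i}\times[0,\pi/2]^{j-i-1},
\]
with coordinates \(t_i,\dotsc,t_{j-1}\) and \(a_i,\dotsc,a_{j-2}\). If \(\omega\in\Omega\) satisfies \(a_{i-1}=a_{j-1}=0\), then \(V_k(\omega)\) is contained in \(H_{ij}\) for \(i\le k<j\) and is orthogonal to \(H_{ij}\) for all other~\(k\). So restriction to \(H_{ij}\) gives a unital \(^*\)-homomorphism
\[
\pi_{ij}\colon D\to C(\Omega_{ij},\Bound(H_{ij})).
\]
Thus \(\Gamma\) acts on the vector bundle \(E_{ij}\defeq\Omega_{ij}\times H_{ij}\) by \(W\cdot(\omega,v)\defeq(\omega,\pi_{ij}(W)(\omega)v)\). This action preserves \(E^\times_{ij}\defeq\Omega_{ij}\times(H_{ij}\setminus\{0\})\). Let \(E_{ii}\) be a point and \(E_{ii}^\times\defeq\emptyset\).

For \(i<k<j\), define
\[
\mu\colon E_{ik}\times E_{kj}\to E_{ij}
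\]
by concatenating the parameters, with the missing coordinate \(a_{k-1}\defeq0\), and adding the two vectors. If \(k=i\) or \(k=j\), let \(\mu\) be the obvious identification. These maps are associative. They are \(\Gamma\)-equivariant because \(\pi_{ij}=\pi_{ik}\oplus\pi_{kj}\) where \(a_{k-1}=0\). And \(\mu(\xi,\eta)\in E^\times_{ij}\) if \(\xi\in E^\times_{ik}\) or \(\eta\in E^\times_{kj}\).

Let \(N_*\) denote normalised singular chains with integer coefficients, see the appendix. Define
\[
\cC_q\defeq\prod_{i\le j}N_{q+4(j-i)}(E_{ij},E^\times_{ij}),\qquad
(\sigma\sigma')_{ij}\defeq\sum_{k=i}^j\mu_*(\sigma_{ik}\times\sigma'_{kj}).
\]
The degree shifts are even. So \(\cC\) is a unital differential graded ring, with the entrywise boundary map~\(\partial\). The group \(\Gamma\) acts on it by automorphisms~\(W_*\).

The space \(\Omega_{ij}\) is path connected and \(H_{ij}\) has real dimension \(4(j-i)\). So the homology of \((E_{ij},E^\times_{ij})\) in this degree is~\(\ZZ\). It is generated by the complex orientation class of any fibre, and the projection to \((H_{ij},H_{ij}\setminus\{0\})\) induces an isomorphism on it. Complex orientations are compatible with direct sums and are preserved by unitaries. This gives the following lemma.

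\begin{lem}
\label{lem:H0}
The ring \(H_0(\cC)\) is the ring of all upper triangular integer matrices indexed by~\(\ZZ\). The group \(\Gamma\) acts trivially on it.\qed
\end{lem}

\subsection{Three families of chains}

So far, we have used what happens for \(a_k=0\). Now we use the other end of the interval. If \(a_k=\pi/2\), then \(y_k\) is orthogonal to all the planes \(V_l(\omega)\). So \(D\) acts on \(y_k\) through the character~\(\varepsilon\), and \(\Gamma\) fixes~\(y_k\).

For \(i<j\), define a continuous map
\[
\Phi_{ij}\colon[0,1]\times\SU(2)\times[0,1]\times\dotsb\times\SU(2)\times[0,1]\to E_{ij}
\]
as follows. It sends \((c,t_i,s_i,t_{i+1},\dotsc,s_{j-2},t_{j-1},c')\) to \((\omega,v)\), where \(\omega\) has the coordinates \(t_k\) and \(a_k\defeq\pi\min\{s_k,1/2\}\), and
\begin{equation}
\label{eq:vector}
v\defeq c\,x_i+\sum_{k=i}^{j-2}\max\{2s_k-1,0\}\,y_k+c'\,y_{j-1}.
\end{equation}
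As \(s_k\) increases, we first turn the angle \(a_k\) from \(0\) to \(\pi/2\) and then move away from the zero section in the direction~\(y_k\). The following properties are immediate.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{phi_a}If one of the coordinates \(c,s_k,c'\) is~\(1\), then the value of \(\Phi_{ij}\) lies in \(E^\times_{ij}\).
\item \label{phi_b}If \(s_{k-1}=0\) for some \(i<k<j\), then the value of \(\Phi_{ij}\) is
\[
\mu\bigl(\Phi_{ik}(c,t_i,\dotsc,t_{k-1},0),\Phi_{kj}(0,t_k,\dotsc,t_{j-1},c')\bigr).
\]
\item \label{phi_c}The sum over \(k\) in~\eqref{eq:vector} is fixed by \(\pi_{ij}(W)(\omega)\) for all \(W\in\Gamma\).
\end{enumerate}

Let \(\zeta\in N_3(\SU(2))\) be a cycle that represents a fundamental class; its sign will be chosen later. Let \(\iota\in N_1([0,1])\) be the standard simplex, so that \(\partial\iota=[1]-[0]\). Let
\[
\zeta_n\defeq\zeta\times\iota\times\zeta\times\dotsb\times\iota\times\zeta,
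\]
with \(n\) factors~\(\zeta\). This chain has degree \(4n-1\). For \(i<j\), let
\begin{align*}
\tau_{ij}&\defeq(\Phi_{ij})_*([0]\times\zeta_{j-i}\times[0]),\\
\nu_{ij}&\defeq(\Phi_{ij})_*([0]\times\zeta_{j-i}\times\iota),\\
\nu'_{ij}&\defeq(\Phi_{ij})_*(\iota\times\zeta_{j-i}\times[0]).
\end{align*}
Let \(\tau_{ii}\defeq0\) and \(\nu_{ii}\defeq\nu'_{ii}\defeq1\). This defines \(\tau\in\cC_{-1}\) and \(\nu,\nu'\in\cC_0\). The elements \(\nu\) and \(\nu'\) are invertible in \(\cC_0\) because they are unitriangular.

\begin{lem}
\label{lem:boundaries}
We have \(\partial\nu=\tau\nu\), \(\partial\nu'=-\nu'\tau\), and \(W_*\tau=\tau\) for all \(W\in\Gamma\).
\end{lem}

\begin{proof}
We use the Leibniz rule. Only the factors \(\iota\) contribute to the boundary, and the terms that contain \([1]\) vanish in the relative chain complex by~\ref{phi_a}.

In \(\nu_{ij}\), the factors in front of the \(l\)th copy of \(\iota\) have total degree \(4l-1\). So the term where this copy is replaced by \([0]\) has the sign~\(+\). This term is \(\mu_*(\tau_{i,i+l}\times\nu_{i+l,j})\), by~\ref{phi_b} if \(l<j-i\) and by definition if \(l=j-i\). Summing over \(l\) gives \(\partial\nu=\tau\nu\).

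In \(\nu'_{ij}\), the factors in front of the \((l+1)\)th copy of \(\iota\) have total degree~\(4l\), where \(0\le l<j-i\). The corresponding term is \(-\mu_*(\nu'_{i,i+l}\times\tau_{i+l,j})\). This gives \(\partial\nu'=-\nu'\tau\).

Finally, \ref{phi_c} shows that \(\tau_{ij}\) is represented by a chain in the fixed-point set of~\(\Gamma\).
\end{proof}

\subsection{The homomorphism}

Let \(W\in\Gamma\). Lemma~\ref{lem:boundaries} implies
\[
\partial(\nu'\cdot W_*\nu)=-\nu'\tau\cdot W_*\nu+\nu'\cdot W_*(\tau\nu)=0.
\]
So we may define
\[
\rho(W)\defeq[\nu'\cdot W_*\nu]\in H_0(\cC).
\]
This is an upper triangular integer matrix with all diagonal entries~\(1\).

\begin{lem}
\label{lem:homomorphism}
The map \(\rho\) is multiplicative and satisfies \(\rho(1)=1\). It is constant along continuous paths in~\(\Gamma\).
\end{lem}

\begin{proof}
Let \(\kappa\defeq\nu'\nu\) and \(i<j\). The vectors in~\eqref{eq:vector} have real coefficients. So the projection of \(\kappa_{ij}\) to \(H_{ij}\) is a cycle of degree \(4(j-i)\) for the pair \((L,L\setminus\{0\})\), where \(L\) is a real subspace of dimension \(2(j-i)\). Its homology class vanishes. Thus \(\rho(1)=[\kappa]=1\).

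The inverse of \(\kappa\) in \(\cC_0\) is a cycle with \([\kappa^{-1}]=1\), and \(\nu\kappa^{-1}\nu'=1\). If \(W,W'\in\Gamma\), then
\[
\nu'\cdot W_*W'_*\nu=\nu'\cdot W_*(\nu\kappa^{-1}\nu'\cdot W'_*\nu)
=(\nu'\cdot W_*\nu)\cdot W_*\bigl(\kappa^{-1}\cdot(\nu'\cdot W'_*\nu)\bigr).
\]
Since \(W\) acts trivially on \(H_0(\cC)\), this gives \(\rho(WW')=\rho(W)\rho(W')\).

A path \((W_r)_{r\in[0,1]}\) in \(\Gamma\) gives homotopies \(h_{ij}\colon E_{ij}\times[0,1]\to E_{ij}\), \((\xi,r)\mapsto W_r\cdot\xi\), which preserve \(E_{ij}^\times\). Define \(P\colon\cC_q\to\cC_{q+1}\) by \((P\sigma)_{ij}\defeq(h_{ij})_*(\sigma_{ij}\times\iota)\). If \(\xi\in E_{ik}\) is fixed by~\(\Gamma\), then
\[
h_{ij}(\mu(\xi,\eta),r)=\mu(\xi,h_{kj}(\eta,r))
\]
for all \(\eta\in E_{kj}\) and \(r\in[0,1]\). The chains \(\tau_{ik}\) lie in the fixed-point sets. So the naturality and associativity of the cross product give \(P(\tau\nu)=\tau\cdot P\nu\). Hence~\eqref{eq:prism} becomes
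\[
\partial P\nu=\tau\cdot P\nu+(W_1)_*\nu-(W_0)_*\nu.
\]
Together with \(\partial\nu'=-\nu'\tau\), this implies
\[
\partial(\nu'\cdot P\nu)=\nu'\cdot(W_1)_*\nu-\nu'\cdot(W_0)_*\nu.
\]
So \(\rho(W_0)=\rho(W_1)\).
\end{proof}

\begin{lem}
\label{lem:local}
Let \(W\in\Gamma\cap D_{m,n}\) and \(i<j\). Then \(\rho(W)_{ij}=0\) unless \(m\le i<j\le n\).
\end{lem}

\begin{proof}
If \(j>n\), then \(y_{j-1}\) is orthogonal to the planes \(V_l(\omega)\) with \(l<n\). So \(W\) fixes \(y_{j-1}\). By~\ref{phi_c}, it fixes all values of \(\Phi_{kj}\) with \(c=0\). Thus \(W_*\nu_{kj}=\nu_{kj}\) for all \(k\le j\), and \(\rho(W)_{ij}=\rho(1)_{ij}=0\).

If \(i<m\), then \(W\) fixes~\(x_i\) for the same reason. So \(W_*\nu'_{ik}=\nu'_{ik}\) for all \(k\ge i\). Hence \((\nu'\cdot W_*\nu)_{ij}=W_*(\nu'\nu)_{ij}\). The class of this cycle is again \(\rho(1)_{ij}=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:rep}}]
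Every element of \(\Gamma\) is connected by a path in~\(\Gamma\) to an element of some \(D_{m,n}\) with finite \(m,n\). So Lemmas \ref{lem:homomorphism} and~\ref{lem:local} show that \(\rho\) is a homomorphism to \(\UT\) that is constant on components. Shifting the indices identifies \(E_{ij}\) with \(E_{i+1,j+1}\) and \(\pi_{ij}\) with \(\pi_{i+1,j+1}\circ\alpha\), and it preserves \(\nu\) and~\(\nu'\). This proves~\ref{rep2}.

The entry \(\rho(W)_{k,k+1}\) is the class of \(\nu'_{k,k+1}+W_*\nu_{k,k+1}\). So it only depends on \(\pi_{k,k+1}(W)\). The image of \(\pi_{k,k+1}\) is commutative because it is generated by the single unitary \(\pi_{k,k+1}(w_k)\). Hence \(\pi_{k,k+1}\) vanishes on~\(J\). Since \(\Gamma\cap B\subseteq1+J\), this proves~\ref{rep3}.

By Lemma~\ref{lem:local}, only the \((k,k+1)\)-entry of \(\rho(w_k)-1\) can be non-zero. We project the cycle that represents it to \(H_{k,k+1}=\CC^2\). We get the sum of the images of \(\iota\times\zeta\) and \(\zeta\times\iota\) under the two maps
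\[
(c,t)\mapsto c\,x_k,\qquad (t,c')\mapsto c'\,t y_k.
\]
The boundary of this sum lies in the unit sphere. So its class is its local degree over any point of the open unit ball. The point \(y_k/2\) is not in the image of the first map. It has one preimage under the second map, and this map is a local homeomorphism there because \(\SU(2)\) acts freely and transitively on the unit sphere. So the class is~\(\pm1\). The sign does not depend on~\(k\), and it changes when we replace \(\zeta\) by~\(-\zeta\). We choose \(\zeta\) so that it is~\(+1\). This proves~\ref{rep1}.
\end{proof}

\begin{rem}
The \(\Cst\)-algebra \(D_{0,n}\) is subhomogeneous for finite~\(n\). By Theorem~\ref{the:rep} and Lemma~\ref{lem:local}, \(G(D_{0,n})\) surjects onto the group of unitriangular integer matrices of size \(n+1\). Likewise, \(G(D)\) surjects onto \(\UT\). So the component group of a separable \(\Cst\)-algebra of type~I need not be solvable.
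\end{rem}

\section{The obstruction to Morita equivalence}
\label{sec:obstruction}

We first separate \(\alpha\) and \(\beta\) by their actions on \(G(B)\). Then we show that the Cuntz--Pimsner algebras remember enough about these actions.

\begin{prop}
\label{pro:obstruction}
The automorphism \(\alpha_*\) of \(G(B)\) is asymptotically abelian. For every \(h\in U(B)\), the automorphism \((\Ad(h)\beta)_*\) is not. Hence \(\alpha_*\) is conjugate to neither \(\beta_*\) nor \(\beta_*^{-1}\) in the outer automorphism group of \(G(B)\).
\end{prop}

\begin{proof}
Any two elements of \(G(B)\) are represented by unitaries in some \(B_{m,n}\) with finite \(m,n\). And \(\alpha^k(B_{m,n})\) commutes with \(B_{m,n}\) for \(|k|>n-m\). So \(\alpha_*\) is asymptotically abelian.

Let \(\gamma\defeq\Ad(h)\beta=\Ad(hw_0)\alpha\), \(g\defeq\rho(hw_0)\) and \(T\defeq g\Sigma\). Theorem~\ref{the:rep} gives
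\[
\rho(\gamma(W))=T\rho(W)T^{-1}\quad\text{for }W\in U(B),\qquad \sum_{j\in\ZZ}g_{j,j+1}=1.
\]
Choose \(m<n\) so that all non-zero entries of \(g-1\) have both indices in \([m,n]\). We have \(Te_j=ge_{j+1}\). So \(T\) preserves the span of \(\{e_j:j\ge m\}\) and the span of \(\{e_j:j\ge n\}\). The induced operator on the finite-dimensional quotient has the trace
\[
\sum_{j=m}^{n-1}g_{j,j+1}=1.
\]
So it is not nilpotent. Hence there are \(i,l\in[m,n)\) such that \((T^k)_{l,i}\neq0\) for infinitely many \(k>0\).

The commutators \(u_j\defeq w_jw_{j+1}w_j^*w_{j+1}^*\) belong to \(U(B)\), and \(\rho(u_j)=1+e_{j,j+2}\). Fix \(k\) with \((T^k)_{l,i}\neq0\). Then \(\rho(\gamma^k(u_i))=1+N\) and \(\rho(u_{l-2})=1+N'\) with the rank-one operators
\[
N\defeq T^ke_{i,i+2}T^{-k},\qquad N'\defeq e_{l-2,l}.
\]
The image of \(N\) is spanned by \(T^ke_i\), so that \(N'N\neq0\). If \(NN'=N'N\), then \(N\) and \(N'\) would have the same image \(\QQ e_{l-2}\). This would force \(N'N=0\). So \(N\) and \(N'\) do not commute. Since \(\rho\) is constant on components, the classes of \(\gamma^k(u_i)\) and \(u_{l-2}\) in \(G(B)\) do not commute either. This happens for infinitely many~\(k\). So \(\gamma_*\) is not asymptotically abelian.

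If the outer class of \(\alpha_*\) were conjugate to that of \(\beta_*^{\pm1}\), then a conjugate of \(\alpha_*^{\pm1}\) would be of the form \((\Ad(h)\beta)_*\). This is ruled out by the first two statements.
\end{proof}

\begin{prop}
\label{pro:tori}
The \(\Cst\)-algebras \(M^d_\alpha\) and \(M^d_\beta\) are not Morita equivalent for any \(d\in\NN\).
\end{prop}

\begin{proof}
Assume that they are. Both are unital. So there are a full projection \(p\in\Mat_N(M^d_\alpha)\) and an isomorphism
\[
\Theta\colon M^d_\beta\to p\Mat_N(M^d_\alpha)p.
\]
By Lemma~\ref{lem:centre}, both mapping tori have the centre \(C(X_d/\ZZ)\), and their fibres over \(X_d/\ZZ\) are identified with \(B\) by evaluation. A full corner has the same centre. So \(\Theta\) induces a homeomorphism of \(X_d/\ZZ=\TT\times[0,1]^d\) and isomorphisms between the corresponding fibres.

Lift this homeomorphism to the universal cover~\(X_d\) and restrict to the line \(\RR\times\{0\}\). Write \(p_t\defeq p(t,0)\). We get a continuous map \(\Lambda\colon\RR\to X_d\) with \(\Lambda(t+1)=\Lambda(t)\pm(1,0)\) and isomorphisms \(\chi_t\colon B\to p_t\Mat_N(B)p_t\) with
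\[
(\Theta f)(t,0)=\chi_t\bigl(f(\Lambda(t))\bigr)\qquad\text{for all }f\in M^d_\beta,\ t\in\RR.
\]
The path \(t\mapsto\chi_t(b)\) is continuous for each \(b\in B\) because we may choose \(f\) with the constant value \(b\) near any given point. The periodicity conditions in the two mapping tori imply
\[
\chi_1\circ\beta^{\pm1}=\alpha\circ\chi_0.
\]

The projection \(p_0\) is homotopic to \(p_1=\alpha(p_0)\). By Lemma~\ref{lem:projections}, it is equivalent to \(1\otimes e\) for a projection \(e\) of some rank~\(r\). So \(B\cong\Mat_r(B)\). This forces \(r=1\) because \(B\) has the character~\(\varepsilon\). A path of projections is implemented by a path of unitaries. So there is a continuous path of columns \(v_t\in B^N\), \(t\in[0,1]\), with \(v_t^*v_t=1\) and \(v_tv_t^*=p_t\). Then \(f_t(b)\defeq v_t^*\chi_t(b)v_t\) is a homotopy of automorphisms of~\(B\). The element \(h\defeq v_1^*\alpha(v_0)\) of~\(B\) is unitary, and
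\[
f_1\circ\beta^{\pm1}=\Ad(h)\circ\alpha\circ f_0.
\]
Since \((f_0)_*=(f_1)_*\) on \(G(B)\), this contradicts Proposition~\ref{pro:obstruction}.
\end{proof}

We can now prove our main result.

\begin{thm}
\label{the:main}
The full, regular correspondences \(\cE_{\varphi\otimes\lambda}\) and \(\cE_{\psi\otimes\lambda}\) over the separable type~I \(\Cst\)-algebra \(A\otimes C_0(\RR)\) are shift equivalent with lag~\(2\). Their Cuntz--Pimsner algebras are of type~I and are not Morita equivalent.

There is even a family of continuum many full, regular correspondences over one separable type~I \(\Cst\)-algebra such that any two of them are shift equivalent with lag~\(2\) and no two of them have Morita equivalent Cuntz--Pimsner algebras.
\end{thm}

\begin{proof}
The relations~\eqref{eq:relations} remain true for \(\varphi\otimes\lambda\) and \(\psi\otimes\lambda\), with the unitary multiplier \(u\otimes1\). So Lemma~\ref{lem:lag_two} gives the shift equivalence. The Cuntz--Pimsner algebras are Morita equivalent to \(M^0_\alpha\) and \(M^0_\beta\) by Proposition~\ref{pro:SE} and Lemma~\ref{lem:torus}. These are of type~I because their irreducible representations factor through~\(B\). They are not Morita equivalent by Proposition~\ref{pro:tori}.

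For \(I\subseteq\NN\), let \(\gamma_{I,d}\defeq\beta\) if \(d\in I\) and \(\gamma_{I,d}\defeq\alpha\) otherwise. Let \(\cE_I\) be the correspondence associated to the endomorphism \(\bigoplus_d\gamma_{I,d}|_A\otimes\lambda\) of \(\bigoplus_{d\in\NN}A\otimes C_0(X_d)\). Applying~\eqref{eq:relations} in each summand gives \(\cE_I\otimes\cE_{I'}\cong\cE_I\otimes\cE_I\) for all \(I,I'\). So any two of these correspondences are shift equivalent with lag~\(2\).

The algebra \(\CP_{\cE_I}\) is Morita equivalent to \(\bigoplus_dM^d_{\gamma_{I,d}}\). The summands correspond to the minimal central projections of the multiplier algebra. So a Morita equivalence between two such direct sums matches their summands. The \(d\)th summand has the centre \(C(\TT\times[0,1]^d)\), which determines~\(d\). Hence a Morita equivalence between \(\CP_{\cE_I}\) and \(\CP_{\cE_{I'}}\) gives one between \(M^d_{\gamma_{I,d}}\) and \(M^d_{\gamma_{I',d}}\) for each~\(d\). Then \(I=I'\) by Proposition~\ref{pro:tori}.
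\end{proof}

If we keep the gauge actions, then the factor \(C_0(\RR)\) is not needed and the obstruction is homotopy invariant. We let \(\TT\) act trivially on~\(\Comp\). An \emph{equivariant homotopy equivalence} consists of equivariant \(^*\)-homomorphisms in both directions whose composites are homotopic to the identity maps through equivariant \(^*\)-homomorphisms.

\begin{thm}
\label{the:equivariant}
The full, regular correspondences \(\cE_\varphi\) and \(\cE_\psi\) over the unital \(\Cst\)-algebra~\(A\) are shift equivalent with lag~\(2\). There is no gauge-equivariant Morita equivalence between \(\CP_{\cE_\varphi}\) and \(\CP_{\cE_\psi}\), and there is no equivariant homotopy equivalence between \(\CP_{\cE_\varphi}\otimes\Comp\) and \(\CP_{\cE_\psi}\otimes\Comp\).
\end{thm}

\begin{proof}
Proposition~\ref{pro:SE} gives the shift equivalence and identifies the two algebras with \(B\rtimes_\alpha\ZZ\) and \(B\rtimes_\beta\ZZ\). Morita equivalent actions have Morita equivalent crossed products and dual actions~\cite{Combes}. By Takai duality, a gauge-equivariant Morita equivalence would therefore make the \(\ZZ\)-actions \(\alpha\) and \(\beta\) Morita equivalent. Tensoring with \(\lambda\) and taking crossed products would give a Morita equivalence between \(M^0_\alpha\) and \(M^0_\beta\). This contradicts Proposition~\ref{pro:tori}.

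Now assume that \(\Theta\colon(B\rtimes_\alpha\ZZ)\otimes\Comp\to(B\rtimes_\beta\ZZ)\otimes\Comp\) and \(\Theta'\) form an equivariant homotopy equivalence. These maps and the homotopies restrict to the fixed-point algebra \(B\otimes\Comp\). Let \(e\in\Comp\) be a rank-one projection and \(p\defeq\Theta(1\otimes e)\). The element \(\Theta(U_\alpha\otimes e)(U_\beta^*\otimes1)\) is gauge-invariant. It is a partial isometry with range projection \(p\) and source projection~\(\beta(p)\). By Lemma~\ref{lem:projections}, \(p\) is equivalent to a sum of \(r\) copies of \(1\otimes e\) for some \(r\in\NN\). Similarly, \(\Theta'(1\otimes e)\) is equivalent to a sum of \(r'\) copies. The projection \(\Theta'(p)\) is homotopic to \(1\otimes e\) in \(B\otimes\Comp\). Applying \(\varepsilon\) and comparing ranks gives \(rr'=1\).

So there is \(v\in B\otimes\Comp\) with \(v^*v=1\otimes e\) and \(vv^*=p\). The formula \(\theta(x)\otimes e\defeq v^*\Theta(x\otimes e)v\) defines a unital, equivariant \(^*\)-homomorphism \(\theta\colon B\rtimes_\alpha\ZZ\to B\rtimes_\beta\ZZ\). Then \(\theta(U_\alpha)=hU_\beta\) for some \(h\in U(B)\). So the restriction \(f\colon B\to B\) of \(\theta\) satisfies
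\[
f\circ\alpha=\Ad(h)\circ\beta\circ f.
\]
Define \(v'\) and \(f'\) in the same way from~\(\Theta'\). Then
\[
f'f(b)\otimes e=v_0^*\,\Theta'\Theta(b\otimes e)\,v_0,
\]
where \(v_0\defeq\Theta'(v)v'\) is a partial isometry from \(1\otimes e\) to \(\Theta'\Theta(1\otimes e)\). Continue \(v_0\) to a path of partial isometries with source \(1\otimes e\) along the homotopy from \(\Theta'\Theta\) to the identity. This gives a homotopy of unital endomorphisms from \(f'f\) to an inner automorphism of~\(B\). The same works for \(ff'\). So \(f_*\) is an automorphism of \(G(B)\), and we get a contradiction to Proposition~\ref{pro:obstruction}.
\end{proof}

\begin{rem}
Only the first tensor powers are distinguished. For \(n\ge2\), Proposition~\ref{pro:SE} gives \(\cE_\varphi^{\otimes(n-1)}\otimes\cE_\psi\cong\cE_\varphi^{\otimes n}\) and \(\cE_\psi\otimes\cE_\varphi^{\otimes(n-1)}\cong\cE_\psi^{\otimes n}\). So \(\cE_\varphi^{\otimes n}\) and \(\cE_\psi^{\otimes n}\) are shift equivalent with lag~\(1\), and their Cuntz--Pimsner algebras are Morita equivalent by~\cite{MPT}.
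\end{rem}

We end by returning to the bicategory of~\cite{MS}. A choice of isomorphisms in~\eqref{eq:SE} turns \(\cR\) and \(\cS\) into covariant correspondences. Their product has the underlying correspondence \(\cE^{\otimes m}\). With its canonical covariance isomorphism, \(\cE^{\otimes m}\) induces a Morita self-equivalence of~\(\CP_\cE\). The covariance isomorphism of the product differs from the canonical one by a unitary bimodule automorphism of \(\cE^{\otimes(m+1)}\). One might hope to remove this unitary by a better choice of isomorphisms, or by an approximation argument after passing to Hilbert bimodules. Theorem~\ref{the:equivariant} shows that neither is possible in general. The reflector of~\cite{MS} sends \(\cE_\varphi\) and \(\cE_\psi\) to two invertible Hilbert bimodules over the same \(\Cst\)-algebra~\(B\), and these are not equivalent by any arrow. So the bicategorical structure in~\cite{MS} cannot be replaced by identities between isomorphism classes of correspondences.

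Our obstruction needs a highly noncommutative component group. It gives no information about finite graphs, and we do not know whether there are counterexamples whose Cuntz--Pimsner algebras are simple or absorb the Jiang--Su algebra.

\appendix
\section{Singular chains}

For a space~\(X\), let \(N_*(X)\) be the singular chain complex with integer coefficients modulo the degenerate simplices. It computes singular homology. For a point, it is \(\ZZ\) in degree~\(0\) and vanishes in all other degrees. For \(X'\subseteq X\), let \(N_*(X,X')\defeq N_*(X)/N_*(X')\).

The shuffle map of Eilenberg and Mac Lane \cite[Section~5]{EM} is a cross product
\[
\times\colon N_p(X)\otimes N_q(Y)\to N_{p+q}(X\times Y).
\]
It is natural and associative on the level of chains, and it satisfies the Leibniz rule
\[
\partial(\sigma\times\sigma')=\partial\sigma\times\sigma'+(-1)^p\sigma\times\partial\sigma'.
\]
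The cross product with the \(0\)-simplex \([y]\) at \(y\in Y\) is the map induced by \(x\mapsto(x,y)\), and similarly on the other side. By naturality, the cross product descends to
\[
N_p(X,X')\otimes N_q(Y,Y')\to N_{p+q}(X\times Y,X'\times Y\cup X\times Y').
\]
It induces the usual cross product in homology.

Let \(h\colon X\times[0,1]\to X\) be a homotopy from \(h_0\) to \(h_1\), and let \(P\sigma\defeq h_*(\sigma\times\iota)\) with the standard simplex \(\iota\) in \([0,1]\). The Leibniz rule gives
\begin{equation}
\label{eq:prism}
\partial P\sigma=P\partial\sigma+(-1)^p\bigl((h_1)_*\sigma-(h_0)_*\sigma\bigr)\qquad\text{for }\sigma\in N_p(X).
\end{equation}
The same formula holds for relative chains if the homotopy preserves the subspace.

\end{document}
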